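\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}
\def\p{\mathcal P}
\def\bc{\mathbf c}
\def\bof{\mathbf f}

\title[Split-facets from one leaf exchange]{Split-facets of the Balanced Minimal Evolution Polytope from one leaf exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forcey, Keefe and Sands proved that every split with at least three leaves in each part determines a facet of the balanced minimal evolution (BME) polytope. Their proof builds a flag of faces by induction. We give a short, self-contained proof that uses neither flags nor induction. Exchanging two leaves of a caterpillar yields an averaging identity, and this identity determines the dimension of the face. The same argument gives the dimension of the BME polytope, and shows that each split-facet is affinely spanned by its caterpillars.
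\end{abstract}

\maketitle

\section{Introduction}

A basic task of \emph{phylogenetics} is to infer how a set of species is related from estimates of the distances between them. The \emph{balanced minimal evolution} (BME) method, due to Pauplin \cite{Pauplin} and to Desper and Gascuel \cite{DG}, assigns a length to each candidate tree and selects the shortest. This length is a linear function of a vector attached to the tree. The method is therefore a linear program, and its essential constraints are the facets of a polytope.

A \emph{phylogenetic tree} on $[n]=\{1,\dots,n\}$, with $n\ge3$, is an unrooted tree that has leaf set $[n]$ and no node of degree 2. It is \emph{binary} if each internal node has degree 3. For a binary tree $t$, let $l_{ij}(t)$ count the internal nodes on the path joining leaves $i$ and $j$. The vector $\bc(t)\in\R^{\binom n2}$ has one coordinate for each unordered pair of leaves:
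$$c_{ij}(t)=2^{-l_{ij}(t)}.$$
The \emph{BME polytope} $\p_n$ is the convex hull of these vectors. Each of them is a vertex \cite{EHPY}, and we identify it with its tree. The integer coordinates $x_{ij}=2^{n-2}c_{ij}$ of \cite{FKS2} describe the same polytope up to scale.

A \emph{split} $A|B$ is a partition of $[n]$ into two nonempty parts. A tree \emph{displays} it if deleting some edge leaves $A$ on one side and $B$ on the other. A \emph{cherry} is a pair of leaves with a common neighbor. The \emph{caterpillar} $[v_1,\dots,v_n]$ is the binary tree whose internal nodes form a path from the cherry $\{v_1,v_2\}$ to the cherry $\{v_{n-1},v_n\}$, with $v_3,\dots,v_{n-2}$ attached in order along the way. It displays the split between any initial segment of the list and the rest. A \emph{facet} is a face of codimension one.

\section{New Results}

Our contribution is a new proof of the split-facet theorem of Forcey, Keefe and Sands \cite{FKS2}, stated below as Theorem~\ref{t:main}.

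The key step is Lemma~\ref{l:exchange}. Suppose that a linear functional $\bof$ is constant on the trees displaying a split, and let $a,a'$ be leaves in the same part. Exchanging $a$ and $a'$ in a caterpillar shows that one of the differences $f_{aj}-f_{a'j}$ is a weighted average of the others. There is enough freedom in the choice of caterpillar to force all these differences to be equal. It follows that $\bof$ is determined by $n+1$ of its coordinates, which is the bound needed for a facet.

All sizes of split are treated at once, and no earlier result on the dimension of $\p_n$ or of its faces is used. Since only caterpillars are compared, we also find that they affinely span the facet.

\section{Previous results}

Every binary tree satisfies the \emph{Kraft equalities} \cite{EHPY,CLPS}:
\begin{equation}\label{e:kraft}
\sum_{j\ne i}c_{ij}(t)=1\qquad\text{for each leaf } i.
\end{equation}
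To see this, send a unit of mass out from leaf $i$ and halve it at each internal node, so that leaf $j$ receives $c_{ij}(t)$. The $n$ left-hand sides are linearly independent. Indeed, the coefficients $u_i$ of a vanishing combination satisfy $u_i+u_j=0$ for all $i\neq j$, and on any three leaves this forces them to be zero. Hence
\begin{equation}\label{e:upper}
\dim\p_n\le\binom n2-n.
\end{equation}
Equality is known to hold \cite{EHPY}, and for $n\ge6$ it will come out of our proof.

Haws, Hodge and Yoshida \cite{HHY} described the clade-faces of $\p_n$, which are copies of smaller BME polytopes. The intersecting-cherry and caterpillar facets were found in \cite{FKS1}, and the split-facets in \cite{FKS2}. The proof in \cite{FKS2} constructs one chain of faces when a part has three leaves, and a second chain for an induction on the size of that part. Each link needs its own inequality. The argument also relies on the clade-faces, on the value of $\dim\p_n$, and on part of a flag from \cite{FKS1}. We know of no other proof for general $n$.

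Durell and Forcey \cite{DF} extended the theorem to polytopes of level-1 networks, taking the tree case as an input. Catanzaro, Pesenti and Wolsey \cite{CPW} studied the basic properties of $\p_n$ and found further facets. Chindelevitch, Penn and Bhatt \cite{CPB} recently refined the split inequality by determining the smallest amounts of slack it can have at a tree.

Our proof borrows three ingredients. Lemma~\ref{l:face} is the face inequality of \cite{FKS2}, and we reprove it with the same count on a tree with $k+1$ leaves. Identity \eqref{e:average} comes from a special case of the formula in \cite{DG} for the change in length under a nearest-neighbor interchange; we derive it directly. Finally, recognizing a facet through the equations valid on it is the standard indirect method of polyhedral combinatorics \cite{NW}.

\section{Split-facets}

\begin{theorem}[{\cite[Theorem 4.7]{FKS2}}]\label{t:main}
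Let $A|B$ be a split of $[n]$ with $|A|=k\ge3$ and $|B|\ge3$. Then the binary trees that display $A|B$ are the vertices of a facet of $\p_n$. This facet is defined by the inequality
\begin{equation}\label{e:split}
\sum_{\{i,j\}\subseteq A}c_{ij}\le\frac{k-1}{2}.
\end{equation}
\end{theorem}

In \cite{FKS2} the theorem is phrased in terms of the binary refinements of a tree with a single interior edge, both of whose ends have degree at least 4. Such a tree has at least three leaves at each end of that edge, and its binary refinements are the trees displaying the corresponding split. So the two statements are the same. In integer coordinates, the right side of \eqref{e:split} becomes $(k-1)2^{n-3}$.

The hypothesis on sizes cannot be relaxed. A part with one leaf is displayed by every tree. A part with two leaves gives the clade-face of a cherry, which is not a facet \cite{FKS1}.

\section{Proof of Theorem~\ref{t:main}}

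We first show that the split determines a face, and then find its dimension. Throughout, $A|B$ is as in the theorem.

\begin{lemma}\label{l:face}
Every binary tree $t$ satisfies \eqref{e:split}, with equality if and only if $t$ displays $A|B$.
\end{lemma}

\begin{proof}
Let $U$ be the union of the paths in $t$ between leaves of $A$, and call a node of degree 2 in $U$ an \emph{exit}. The rest of $t$ consists of one branch hanging from each exit, and the leaf sets of these branches partition $B$. So there is at least one exit, and there is exactly one if and only if $t$ displays $A|B$.

Starting from $U$, attach a new leaf $*$ to one exit and suppress all other exits. This gives a binary tree $t^*$ on $A\cup\{*\}$. Adding its Kraft equalities at the $k$ leaves of $A$ and subtracting the one at $*$, we get
$$2\sum_{\{i,j\}\subseteq A}c_{ij}(t^*)=k-1.$$
Suppressing nodes can only shorten paths, so $c_{ij}(t)\le c_{ij}(t^*)$ for $i,j\in A$. Every exit lies on a path between two leaves of $A$. Hence equality holds for all these pairs if and only if no exit was suppressed, that is, if and only if there is exactly one exit.
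\end{proof}

Let $W$ be the vector space of all $\bof\in\R^{\binom n2}$ such that $\bof\cdot\bc(t)$ has the same value on every caterpillar $t$ displaying $A|B$.

\begin{lemma}\label{l:exchange}
Let $\bof\in W$, and let $a,a'$ be distinct leaves in the same part of the split. Then $g(j)=f_{aj}-f_{a'j}$ has the same value for every leaf $j\notin\{a,a'\}$.
\end{lemma}

\begin{proof}
By symmetry we may assume $a,a'\in A$. List the other leaves as $j_0,j_1,\dots,j_r$, in any order that puts those of $A$ first. Since both parts have at least three leaves, $j_0$ is in $A$ and the last three entries are in $B$. The caterpillars
$$t=[j_0,a,a',j_1,\dots,j_r]\qquad\text{and}\qquad t'=[j_0,a',a,j_1,\dots,j_r]$$
both display $A|B$; see Fig.~\ref{f:cat}. Passing from $t$ to $t'$ exchanges $c_{aj}$ with $c_{a'j}$ for each $j\notin\{a,a'\}$ and changes no other coordinate. Thus
$$0=\bof\cdot\bigl(\bc(t)-\bc(t')\bigr)=\sum_{s=0}^{r}\bigl(c_{aj_s}(t)-c_{a'j_s}(t)\bigr)\,g(j_s).$$
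The coefficient of $g(j_0)$ is $\frac12-\frac14=\frac14$. For $1\le s<r$, the coefficient of $g(j_s)$ is $2^{-s-2}-2^{-s-1}=-2^{-s-2}$. The coefficient of $g(j_r)$ equals that of $g(j_{r-1})$. Therefore
\begin{equation}\label{e:average}
g(j_0)=\frac{g(j_1)}{2}+\frac{g(j_2)}{4}+\dots+\frac{g(j_{r-1})}{2^{r-1}}+\frac{g(j_r)}{2^{r-1}},
\end{equation}
an average whose weights are positive and sum to 1.

Any two leaves of $B$ can be listed as $j_{r-2}$ and $j_{r-1}$, in either order, and these two positions have different weights. Comparing \eqref{e:average} for the two orders shows that $g$ has a constant value $\beta$ on $B$.

Now choose $j_0\in A\setminus\{a,a'\}$ so that $M=|g(j_0)-\beta|$ is as large as possible. Subtract $\beta$ from every value of $g$ in \eqref{e:average}. The terms from $B$ vanish, and the remaining weights have a sum $\theta<1$. Hence $M\le\theta M$, and so $M=0$.
\end{proof}

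\begin{figure}[t]\centering
\begin{tikzpicture}[xscale=1.3,yscale=0.9]
\draw (0,0)--(4.5,0);
\draw[dotted,thick] (4.5,0)--(5.5,0);
\draw (5.5,0)--(8,0);
\foreach \x in {1,2,3,4,6,7}{\draw (\x,0)--(\x,1); \node at (\x,0) {$\bullet$};}
\node[left] at (0,0) {$j_0$};
\node[above] at (1,1) {$a$};
\node[above] at (2,1) {$a'$};
\node[above] at (3,1) {$j_1$};
\node[above] at (4,1) {$j_2$};
\node[above] at (6,1) {$j_{r-2}$};
\node[above] at (7,1) {$j_{r-1}$};
\node[right] at (8,0) {$j_r$};
\draw[<->] (1.2,0.7)--(1.8,0.7);
\end{tikzpicture}
\caption{The caterpillar $t$ of Lemma~\ref{l:exchange}. The arrow marks the exchange that produces $t'$.}\label{f:cat}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:face}, the trees displaying $A|B$ are the vertices of the face $F$ defined by \eqref{e:split}. This face is proper, since a tree having a cherry with one leaf in each part does not display the split.

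We claim that $\dim W\le n+1$. Call a pair of leaves \emph{crossing} if it meets both parts, and fix $a\in A$ and $b\in B$. Select the $n-1$ crossing pairs that contain $a$ or $b$, together with one pair inside $A$ and one pair inside $B$. It suffices to show that any $\bof\in W$ vanishing on these $n+1$ pairs is zero.

For $i\in A\setminus\{a\}$ and $j\in B\setminus\{b\}$, Lemma~\ref{l:exchange} gives $f_{ij}-f_{aj}=f_{ib}-f_{ab}$. So $\bof$ vanishes on every crossing pair. Next, for distinct $i,i',j$ in one part and any $h$ in the other, the lemma gives $f_{ij}-f_{i'j}=f_{ih}-f_{i'h}=0$. So $\bof$ is constant on the pairs inside each part, and both constants are zero by our selection. This proves the claim.

The caterpillars in $F$ have an affine hull of dimension $\binom n2-\dim W$. Together with \eqref{e:upper}, this gives
$$\binom n2-n-1\;\le\;\binom n2-\dim W\;\le\;\dim F\;<\;\dim\p_n\;\le\;\binom n2-n.$$
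Hence $\dim F=\dim\p_n-1$, and $F$ is a facet.
\end{proof}

Each weak inequality in the last display must be an equality. Thus $\dim\p_n=\binom n2-n$ for $n\ge6$, and the caterpillars in $F$ have the same affine hull as $F$.

\section{Future work}

Identity \eqref{e:average} holds for any functional that agrees on the two caterpillars $t$ and $t'$, so it applies to any face containing such a pair. It would be interesting to know which other facets from \cite{FKS1,CPW} can be recognized from these pairs alone, and whether a similar exchange of leaves treats the network polytopes of \cite{DF} directly.

\end{document}
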